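\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newdefinition{rmk}{Remark}[section]
\newproof{pf}{Proof}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\journal{}
\begin{document}
\begin{frontmatter}

\title{A priori estimates up to the optimal dimension for semistable solutions of $p$-Laplace equations with $p<2$ close to $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\Delta_p u=f(u)$ in a domain of $\R^n$, where $1<p<2$ and $f$ is an arbitrary nonnegative $C^1$ function. Semistable solutions are expected to satisfy an interior $L^\infty$ estimate exactly when $n<p+\frac{4p}{p-1}$. The best known range is $n<5p$, which misses the dimension $n=10$ for every $p<2$. We settle the problem for all $p$ in an interval $(p_0,2)$. More precisely, for every $0<\beta<1$ and all $p<2$ close enough to $2$ we prove that
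$$\|u\|_{C^{\beta(2-p)}(\overline{B}_{1/2})}\leq C\|u\|_{L^1(B_1)}\qquad\text{for } n\leq 10,$$
with $C$ independent of $u$ and $f$. The dimension is optimal, and the H\"older exponent is asymptotically optimal. As consequences we obtain the boundedness of extremal solutions in strictly convex domains and a Liouville theorem. The proof uses a test function selected by the solution itself, and a rigidity theorem for a wave equation on $\R\times S^9$. The number $p_0$ is not explicit, and the problem remains open for $1<p\leq p_0$.
\end{abstract}
\begin{keyword} Regularity of stable solutions; $p$-Laplacian; Extremal solution; Optimal dimension.
\\
\textbf{MSC(2020)}. 35J92; 35B65; 35B35; 35B45
\end{keyword}

\end{frontmatter}

\section{Introduction}
The subject of this article is the regularity of semistable solutions of
\begin{equation}\label{eq}
-\Delta_p u:=-\dv(|\nabla u|^{p-2}\nabla u)=f(u)\qquad\text{in }\Omega,
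\end{equation}
where $\Omega\subset\R^n$ is open, $1<p<2$, and
\begin{equation}\label{hf}
f\in C^1(\R),\qquad f\geq0.
\end{equation}
By a solution we always mean a regular one, that is, a weak solution in $W^{1,p}_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$. It is called semistable (see \cite{CMS}) if
\begin{equation}\label{stab}
Q(\xi):=\int_{\{\nabla u\neq0\}}|\nabla u|^{p-2}\Big(|\nabla\xi|^2+(p-2)\frac{(\nabla u\cdot\nabla\xi)^2}{|\nabla u|^2}\Big)dx-\int_\Omega f'(u)\xi^2dx\geq0
\end{equation}
for every compactly supported $\xi\in W^{1,2}(\Omega)$ with $\int_\Omega|\nabla u|^{p-2}|\nabla\xi|^2dx<\infty$. The last condition includes that $\nabla\xi=0$ a.e. on $\{\nabla u=0\}$.

The main examples come from the problem
\begin{equation}\label{gel}
\left\{\begin{array}{ll} -\Delta_p u=\lambda f(u)& x\in \Omega,\\ ~~u=0& x\in \partial \Omega,
\end{array}\right.
\end{equation}
in a smooth bounded domain, where
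\begin{equation}\label{hg}
f\in C^1([0,\infty))\text{ is increasing},\qquad f(0)>0,\qquad \lim_{t\to\infty}\frac{f(t)}{t^{p-1}}=\infty.
\end{equation}
There is $\lambda^*\in(0,\infty)$ such that \eqref{gel} has a minimal bounded positive solution $u_\lambda$ for $0<\lambda<\lambda^*$, and no bounded solution for $\lambda>\lambda^*$. The solutions $u_\lambda$ are semistable, and as $\lambda\uparrow\lambda^*$ they increase to the extremal function $u^*$ (see \cite{CS,CES,CMS}).

For $f(t)=e^t$, Garc\'ia Azorero, Peral and Puel \cite{GPP} found that $u^*$ is bounded if
\begin{equation}\label{opt}
n<p+\frac{4p}{p-1},
\end{equation}
and that otherwise $u^*=-p\log|x|$ in the unit ball. Cabr\'e, Capella and Sanch\'on \cite{CCS} reached the range \eqref{opt} for radial solutions and all nonlinearities. Without symmetry, estimates in smaller ranges were obtained by Sanch\'on \cite{S} for convex $f$, and by Castorina and Sanch\'on \cite{CaS} and Miraglio \cite{M} for general $f$. For $p=2$, condition \eqref{opt} reads $n\leq9$, and in this range Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved an interior H\"older estimate assuming only \eqref{hf}. Cabr\'e, Miraglio and Sanch\'on \cite{CMS} extended that estimate to the $p$-Laplacian (see \cite{L} for variable coefficients). They obtained the full range \eqref{opt} for $p\geq2$, but for $1<p<2$ they needed
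\begin{equation}\label{fivep}
n<5p.
\end{equation}
To reach \eqref{opt} for $1<p<2$ is an \textbf{open problem}, stated again recently by Cabr\'e in \cite[\S3.5.2]{C}. Since $5p<10<p+\frac{4p}{p-1}$ for all $1<p<2$, the optimal dimension has not been known for any of these exponents.

It is easy to see where \eqref{fivep} comes from. The test function of \cite{CFRS,CMS} is $\xi=(x\cdot\nabla u)|x|^{-a}$. Up to cut-off terms it gives
$$Q(\xi)=-\int|\nabla u|^p|x|^{-2a}H(\kappa)\,dx,\qquad \kappa:=\frac{(x\cdot\nabla u)^2}{|x|^2|\nabla u|^2}\in[0,1],$$
where
\begin{equation}\label{H}
H(\kappa):=n-p-2a+a(2p-a)\kappa+(2-p)a^2\kappa^2.
\end{equation}
For the scale invariant choice $2a=n-p>0$, the inequality $H(1)>0$ is precisely \eqref{opt}. But if $n>5p$ then $H(\kappa)<0$ for small $\kappa>0$, that is, at points where $\nabla u$ is far from radial.

In this paper we solve the problem when $p<2$ is close to $2$. Our main results are the following.

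\begin{thm}\label{t1}
For every $0<\beta<1$ there is $p_\beta\in[\frac{19}{10},2)$ with the following property. Let $p_\beta<p<2$, let $f$ satisfy \eqref{hf}, and let $u$ be a semistable solution of \eqref{eq} in $B_1\subset\R^{10}$. Then
\begin{equation}\label{main}
\int_{B_{1/2}}\frac{|\nabla u|^p}{|x|^{10-p+p\beta(2-p)}}\,dx\leq\frac{C}{(1-\beta)(2-p)}\int_{B_1}|\nabla u|^pdx,
\end{equation}
where $C$ is an absolute constant.
\end{thm}

\begin{thm}\label{t2}
Let $0<\beta<1$, $p_\beta<p<2$ and $n\leq10$. Let $f$ satisfy \eqref{hf}, and let $u$ be a semistable solution of \eqref{eq} in $B_1\subset\R^n$. Then
\begin{equation}\label{hol}
\|u\|_{C^\alpha(\overline B_{1/2})}\leq C\|u\|_{L^1(B_1)},\qquad\alpha=\beta(2-p),
\end{equation}
where $C$ depends only on $p$ and $\beta$.
\end{thm}

Put $p_0:=p_{1/2}$. For $p_0<p<2$ we have $10<p+\frac{4p}{p-1}<11$. Hence, \textbf{for these exponents, Theorem \ref{t2} gives the whole range \eqref{opt}}. The exponential nonlinearity in the ball shows that no $L^\infty$ estimate of this type holds for $n\geq11$. The next proposition shows that the H\"older exponent is also optimal to first order in $2-p$.

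\begin{prop}\label{p1}
Let $n=10$, $\frac{19}{10}\leq p<2$ and
$$\alpha_p:=\frac1p\Big(p-8+\frac{6}{\sqrt{p-1}}\Big)=(2-p)+O\big((2-p)^2\big).$$
If $\alpha>\alpha_p$, then the inequality in \eqref{hol} cannot hold with $C$ independent of $u$ and $f$.
\end{prop}

For problem \eqref{gel} we obtain the following result. Under an additional convexity assumption on $f$, it was proved for $n<5p$ in \cite[Theorem 1.5]{CMS}.

\begin{cor}\label{c1}
Let $p_0<p<2$ and $n\leq10$. Let $\Omega\subset\R^n$ be smooth, bounded and strictly convex, and let $f$ satisfy \eqref{hg}. Then $u^*\in L^\infty(\Omega)$.
\end{cor}

We also get the analogue of a Liouville theorem proved for $p=2$ by Dupaigne and Farina \cite{DF}.

\begin{cor}\label{c2}
Let $p_0<p<2$ and $n\leq10$, and let $f$ satisfy \eqref{hf}. Then every semistable solution of \eqref{eq} in $\R^n$ that is bounded below is constant.
\end{cor}

Our method has a loose resemblance to the way Aghajani \cite{A} selects a test function. For $p=2$ and $\xi=f(u)\eta(u)$ one has
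$$Q(\xi)=\int\big(f(u)^2\eta'(u)^2-f(u)f''(u)\eta(u)^2\big)|\nabla u|^2dx.$$
The classical choice for $\eta$ is a power of $f$, which in general leaves part of the stability inequality unused. Aghajani lets the quadratic form determine the factor, and arrives at $\eta=\exp(\beta\int\sqrt{f''/f})$. His formula needs $f$ to be convex. In our setting $x\cdot\nabla u$ plays the role of $f(u)$, and $|x|^{-a}$ that of the fixed power. On each annulus we correct $(x\cdot\nabla u)|x|^{-a}$ by a perturbation that depends on $u$ and is chosen to lower $Q$ as much as possible.

The main work is to show that the gain from this correction controls the nonradial part of $\nabla u$, up to a small error (Lemma \ref{key}). If the gain vanishes in the limit $p\to2$, then the limit function solves the wave equation $3u_{ss}=\Delta_{S^9}u$, where $s=\log|x|$. It also inherits a quadratic identity from \eqref{eq}. This wave equation has no three-wave resonances, and it follows that $u=b_0+b\log|x|$ (Lemma \ref{rig}).

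\begin{rmk}
We do not solve the problem for all $1<p<2$. The proof uses that $H\equiv0$ when $p=2$, $n=10$ and $a=4$, so that the unfavourable terms have size $O(2-p)$ while the gain does not degenerate. The number $p_0$ comes from a compactness argument and is not explicit.
\end{rmk}

\section{Preliminary estimates}
Given a solution $u$ of \eqref{eq}, we write
$$r=|x|,\qquad w=|\nabla u|,\qquad z=x\cdot\nabla u,\qquad V=w^{p-2}\nabla u,$$
and, on the set $\{w>0\}$,
$$\nu=\frac{\nabla u}{w},\qquad \kappa=\frac{(x\cdot\nu)^2}{r^2},\qquad A=w^{p-2}\big(I+(p-2)\nu\otimes\nu\big).$$
Thus $(p-1)w^{p-2}I\leq A\leq w^{p-2}I$. The field $V$, and all expressions containing $\nu$, $\kappa$ or $A$, are set equal to zero on $\{w=0\}$. We put $u_k=\partial_ku$ and sum over repeated indices. The bilinear form of $Q$ is
$$Q(\xi,\psi)=\int\big(A\nabla\xi\cdot\nabla\psi-f'(u)\xi\psi\big)dx,$$
and we use it also when only one of the two functions has compact support.

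We quote two known results. The first is due to DiBenedetto \cite{DB} and Tolksdorf \cite{T} for the $C^1$ regularity, and to Cianchi and Maz'ya \cite{CM} for the rest.

\begin{prop}\label{reg}
If $u\in W^{1,p}_{loc}(\Omega)$ and $\Delta_pu\in L^\infty_{loc}(\Omega)$, then $u\in C^1(\Omega)$ and $V\in W^{1,2}_{loc}(\Omega)$.
\end{prop}

Since $p<2$, the gradient $\nabla u=|V|^{\frac{2-p}{p-1}}V$ is a $C^1$ function of $V$. Hence $u\in W^{2,2}_{loc}(\Omega)$, both $D^2u$ and $DV$ vanish a.e. on $\{w=0\}$, and
\begin{equation}\label{AV}
A\nabla u_k=\partial_kV,\qquad A\nabla z=(p-1)V+x_l\partial_lV.
\end{equation}
Moreover $w^{p-2}|D^2u|^2\leq(p-1)^{-2}w^{2-p}|DV|^2$ on $\{w>0\}$. Therefore, for any open set $U\subset\Omega$, the linear space
$$\mathcal X(U):=\{X\cdot\nabla u+\chi w:\ X\text{ and }\chi\text{ Lipschitz with compact support in }U\}$$
consists of admissible test functions for \eqref{stab}.

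The second result concerns functions $v\in BV_{loc}(U;\R^m)$. Derivatives of $BV$ functions do not charge $\mathcal H^{n-1}$-null sets. Outside such a set, either $v$ has an approximate limit, which we call $v^*$, or the point lies in the jump set $J_v$. On $J_v$ there are distinct one-sided limits $v^\pm$ with respect to a unit normal $e$, and we put $v^*=\frac12(v^++v^-)$. One has
$$Dv=\widetilde Dv+(v^+-v^-)\otimes e\,\mathcal H^{n-1}|_{J_v},$$
where the diffuse part $\widetilde Dv$ does not charge $J_v$.

\begin{prop}\label{bv}
Let $v\in BV_{loc}(U;\R^m)$.\\
(i) The measure $|\widetilde Dv|$ vanishes on $\{v^*=0\}$.\\
(ii) If $G\in C^1(\R^m)$ and $G(v)\in BV_{loc}(U)$, then
$$D(G(v))=\nabla G(v^*)\widetilde Dv+\big(G(v^+)-G(v^-)\big)e\,\mathcal H^{n-1}|_{J_v}.$$
In particular, if $v_iv_k\in BV_{loc}(U)$ then $D(v_iv_k)=v_i^*Dv_k+v_k^*Dv_i$.
\end{prop}

Part (i) is contained in \cite[Proposition 3.92]{AFP}, and part (ii) for Lipschitz $G$ is \cite[Theorem 3.96]{AFP}. For general $G$, take a Lipschitz $G_K\in C^1$ equal to $G$ on $B_{K+1}$. The $BV$ function $G(v)-G_K(v)$ has approximate limit zero at $\mathcal H^{n-1}$-a.e. point where the limits of $v$ lie in $B_K$. By (i) its derivative vanishes on that set, and we let $K\to\infty$.

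We now collect the identities that we need. Formula \eqref{i2} comes from \cite{CFRS,CMS}, and \eqref{i3} from \cite{SZ,FSV}.

\begin{lem}\label{id}
Let $u$ be a solution of \eqref{eq}, let $\eta$ and $\chi$ be Lipschitz with compact support in $\Omega$, and let $\xi\in\mathcal X(\Omega)$. Then
\begin{align}
Q(z\eta,\xi)&=p\int f(u)\eta\xi\,dx+\int A\nabla\eta\cdot(z\nabla\xi-\xi\nabla z)\,dx,\label{i1}\\
Q(z\eta)&=-\int w^p\Big[(n-p)\eta^2+2\eta\,x\cdot\nabla\eta-2p\eta(x\cdot\nu)(\nu\cdot\nabla\eta)\nonumber\\
&\qquad\qquad\quad-(x\cdot\nu)^2\big(|\nabla\eta|^2-(2-p)(\nu\cdot\nabla\eta)^2\big)\Big]dx,\label{i2}\\
Q(w\chi)&=\int w^2\big(A\nabla\chi\cdot\nabla\chi-\chi^2A\nabla\nu_k\cdot\nabla\nu_k\big)dx.\label{i3}
\end{align}
Moreover, for each $k$,
\begin{equation}\label{i4}
Q(u_k\chi)\leq\int w^p|\nabla\chi|^2dx,\qquad Q(w\chi)\leq\int w^p|\nabla\chi|^2dx,
\end{equation}
and a.e. in $\Omega$,
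\begin{equation}\label{i5}
pf(u)u_k=\partial_k(w^p)-p\dv(u_kV),\qquad pf(u)w=-(p-1)\dv(wV)-w^p\dv\nu.
\end{equation}
\end{lem}
\begin{pf}
We have $-\dv V=f(u)$ a.e. and $V\cdot\nabla u_k=\frac1p\partial_k(w^p)$, which give the first identity in \eqref{i5}. On $\{w>0\}$ we have $V=w^{p-1}\nu$, so the equation reads
\begin{equation}\label{wnu}
(p-1)\partial_\nu w=-w^{2-p}f(u)-w\dv\nu.
\end{equation}
Inserting this in $\dv(wV)=-wf(u)+w^{p-1}\partial_\nu w$ gives the second identity in \eqref{i5}.

Differentiating the equation and using \eqref{AV}, we get
\begin{equation}\label{lin}
\int A\nabla u_k\cdot\nabla\psi\,dx=\int f'(u)u_k\psi\,dx
\end{equation}
for all compactly supported $\psi\in W^{1,2}(\Omega)$. Replace $\psi$ by $x_k\psi$ and sum over $k$. By \eqref{AV},
$$Q(z,\psi)=(p-1)\int V\cdot\nabla\psi\,dx-\int\psi\dv V\,dx=p\int f(u)\psi\,dx.$$
The choice $\psi=\eta\xi$ gives \eqref{i1}. In particular,
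$$Q(z\eta)=p\int f(u)z\eta^2dx+\int z^2A\nabla\eta\cdot\nabla\eta\,dx.$$
Multiplying the first identity in \eqref{i5} by $x_k\eta^2$ and integrating by parts, we find
$$p\int f(u)z\eta^2dx=\int w^p\big[(p-n)\eta^2-x\cdot\nabla(\eta^2)+p(x\cdot\nu)\,\nu\cdot\nabla(\eta^2)\big]dx,$$
and \eqref{i2} follows.

For fixed $k$, the choice $\psi=u_k\chi^2$ in \eqref{lin} gives $Q(u_k\chi)=\int u_k^2A\nabla\chi\cdot\nabla\chi\,dx$. We sum over $k$ and use
$$A\nabla(u_k\chi)\cdot\nabla(u_k\chi)=A\nabla(w\chi)\cdot\nabla(w\chi)+w^2\chi^2A\nabla\nu_k\cdot\nabla\nu_k$$
to get \eqref{i3}. Both bounds in \eqref{i4} follow from $0\leq A\leq w^{p-2}I$. \qed
\end{pf}

Estimates of the following kind appear in \cite{CFRS,CMS}. We include the proof because the constants must be independent of $p$.

\begin{lem}\label{unif}
Let $\frac32\leq p<2$, let $f$ satisfy \eqref{hf}, and let $u$ be a semistable solution in $B_4\subset\R^{10}$ with $\int_{B_4}w^pdx\leq1$. Then
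\begin{equation}\label{u1}
\int_{B_2}w^p|\nabla\nu|^2dx+\int_{B_2}(1+w^{p-1})|D^2u|\,dx+\|w^p\|_{L^{10/9}(B_2)}\leq C,
\end{equation}
where $C$ is an absolute constant.
\end{lem}
\begin{pf}
By \eqref{stab} and \eqref{i3}, $(p-1)\int w^p|\nabla\nu|^2\chi^2dx\leq\int w^p|\nabla\chi|^2dx$. Hence $\int_{B_3}w^p|\nabla\nu|^2dx\leq C$. Now test the equation and the second identity in \eqref{i5} with a nonnegative cut-off function supported in $B_3$ and equal to $1$ on $B_2$. Since $f\geq0$, we get
$$\int_{B_2}(1+w)f(u)\,dx\leq C.$$
On $\{w>0\}$ we have $\nabla u_k=\nu_k\nabla w+w\nabla\nu_k$ and $\nabla w=D^2u\,\nu=(\partial_\nu w)\nu+w\partial_\nu\nu$. Together with \eqref{wnu} these give $|D^2u|\leq C(w^{2-p}f(u)+w|\nabla\nu|)$. Therefore
$$(1+w^{p-1})|D^2u|\leq C\big((1+w)f(u)+w^p|\nabla\nu|^2+w^{2-p}+w^p\big),$$
which bounds the second term in \eqref{u1}. In particular $w^p$ is bounded in $W^{1,1}(B_2)$, and the Sobolev inequality bounds the third term. \qed
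\end{pf}

In $\R^{10}\setminus\{0\}$ we use the coordinates $s=\log r$ and $\theta=x/r\in S:=S^9$. We denote by $\nabla_S$ and $\Delta_S$ the gradient and the Laplacian of the unit sphere, so that $r^2\Delta=\partial_s^2+8\partial_s+\Delta_S$. Define
\begin{equation}\label{box}
\Box u:=r^2\Delta u-4x\cdot\nabla(x\cdot\nabla u)-8x\cdot\nabla u=\Delta_Su-3u_{ss}.
\end{equation}
The next lemma is the rigidity statement. Its proof uses an observation familiar from the theory of nonlinear waves: a strictly subadditive dispersion relation admits no three-wave resonances.

\begin{lem}\label{rig}
Let $u\in W^{1,2}_{loc}(B_1\setminus\{0\})$, where $B_1\subset\R^{10}$. Assume that $\Box u=0$ and $-\Delta u\geq0$ in the sense of distributions in $B_1\setminus\{0\}$, and that
\begin{equation}\label{euler}
\int u_iu_k\,\partial_iY_k\,dx=0\qquad\text{for all }Y\in C_c^\infty(B_1\setminus\{0\};\R^{10})\text{ with }\dv Y=0.
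\end{equation}
Then $u=b_0+b\log r$ for some constants $b_0$ and $b$.
\end{lem}
\begin{pf}
Put $\Lambda_l=l(l+8)$ and $\omega_l=\sqrt{\Lambda_l/3}$. Let $U_l(s)$ be the projection of $u(s,\cdot)$ on the spherical harmonics of degree $l$. Then $3U_l''+\Lambda_lU_l=0$ for $s<0$, so
\begin{equation}\label{ser}
u=b_0+bs+\sum_{l\geq1}\big(e^{i\omega_ls}\phi_l(\theta)+e^{-i\omega_ls}\overline{\phi_l}(\theta)\big),
\end{equation}
where $\phi_l$ is a complex spherical harmonic of degree $l$. In the norm of $L^2(S)$ we have $3\|U_l'\|^2+\Lambda_l\|U_l\|^2=4\Lambda_l\|\phi_l\|^2$. Since $u\in W^{1,2}_{loc}$, it follows that $\sum\Lambda_l\|\phi_l\|^2<\infty$. Hence the series for $u_s$ and $\nabla_Su$ converge in $L^2(S)$, uniformly in $s<0$. We must show that every $\phi_l$ is zero.

The nonnegative measure $-(u_{ss}+8u_s+\Delta_Su)$ has spherical mean $-8b$. If $b=0$, it therefore vanishes. Then $4U_l''+8U_l'=0$, which forces $\phi_l=0$. From now on we assume $b\neq0$.

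Fix $l\geq1$ and a spherical harmonic $\Phi$ of degree $l$, and write $\Lambda=\Lambda_l$, $\omega=\omega_l$. For $g\in C_c^\infty(-\infty,0)$ put
$$h=g'+2g,\qquad Y=r^{-7}\big(\Lambda g(s)\Phi\,\theta+h(s)\nabla_S\Phi\big).$$
Then $\dv Y=r^{-8}\Lambda\Phi\,(g'+2g-h)=0$. We insert $Y$ in \eqref{euler}, using $\nabla u=r^{-1}(u_s\theta+\nabla_Su)$ and $dx=r^{10}ds\,d\theta$. This gives
\begin{align}
\int_{-\infty}^0\!\int_S\Big\{&\Lambda(g'-7g)\Phi\,u_s^2+(\Lambda g+h'-8h)\,u_s\nabla_S\Phi\cdot\nabla_Su\nonumber\\
&+h\,\nabla_S^2\Phi(\nabla_Su,\nabla_Su)+\Lambda g\,\Phi|\nabla_Su|^2\Big\}d\theta\,ds=0.\label{quad}
\end{align}
By linearity $g$ and $\Phi$ may be complex. Take $g(s)=T^{-1}\zeta(s/T)e^{-i\omega s}$, where $\zeta\in C_c^\infty(-\infty,0)$ has integral $1$, and let $T\to\infty$. The terms containing derivatives of $\zeta$ are $O(1/T)$. Also, $T^{-1}\int\zeta(s/T)e^{i\mu s}ds$ equals $1$ for $\mu=0$ and tends to $0$ for $\mu\neq0$. By the uniform convergence noted above, we may insert \eqref{ser} in \eqref{quad} and pass to the limit term by term. Only those products of two terms of \eqref{ser} survive whose frequencies add up to $\omega$.

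Consider first a surviving product of two oscillating terms. Let their angular parts $\phi$ and $\psi$ have degrees $k,k'\geq1$, so that $\pm\omega_k\pm\omega_{k'}=\omega_l$. We can relabel $k,k',l$ as $l_1,l_2,l_3$ so that $\omega_{l_3}=\omega_{l_1}+\omega_{l_2}$. The quotient $\omega_j/j=\sqrt{(1+8/j)/3}$ is strictly decreasing in $j$. Hence $\omega_{l_1+l_2}<\omega_{l_1}+\omega_{l_2}$, and so $l_3>l_1+l_2$. A spherical harmonic of degree $l_3$ is orthogonal to all polynomials of lower degree. Thus
$$\int_S\Phi\phi\psi\,d\theta=0.$$
Integration by parts gives
$$\int_S\Phi\,\nabla_S\phi\cdot\nabla_S\psi\,d\theta=\frac{\Lambda_k+\Lambda_{k'}-\Lambda_l}{2}\int_S\Phi\phi\psi\,d\theta=0,$$
and likewise after any permutation of $\Phi,\phi,\psi$. Finally,
$$2\nabla_S^2\Phi(\nabla_S\phi,\nabla_S\psi)=\nabla_S\phi\cdot\nabla_S(\nabla_S\Phi\cdot\nabla_S\psi)+\nabla_S\psi\cdot\nabla_S(\nabla_S\Phi\cdot\nabla_S\phi)-\nabla_S\Phi\cdot\nabla_S(\nabla_S\phi\cdot\nabla_S\psi),$$
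and one more integration by parts shows that this function has integral zero. So these products contribute nothing to \eqref{quad}.

The only product left is that of $bs$ with $e^{i\omega s}\phi_l$. Since $\int_S\nabla_S\Phi\cdot\nabla_S\phi_l\,d\theta=\Lambda\int_S\Phi\phi_l\,d\theta$, we obtain
\begin{align*}
0&=b\Lambda\big[2i\omega(-i\omega-7)+\Lambda+(2-i\omega)(-i\omega-8)\big]\int_S\Phi\phi_l\,d\theta\\
&=b\Lambda\big[\omega^2+\Lambda-16-8i\omega\big]\int_S\Phi\phi_l\,d\theta.
\end{align*}
The last bracket has nonzero imaginary part. The choice $\Phi=\overline{\phi_l}$ gives $\phi_l=0$. \qed
\end{pf}

We now define the gain obtained by correcting the test function $zr^{-a}$ on an annulus. For $R>0$ and $L\in\mathbb N$ let
\begin{equation}\label{gain}
G_L(R):=\sup\Big\{2Q(zr^{-a},\xi)-Q(\xi):\ \xi\in\mathcal X\big(\{2^{-L}R<r<R\}\big)\Big\}\in[0,\infty].
\end{equation}
Theorem \ref{t1} rests on the following lower bound for this quantity.

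\begin{lem}\label{key}
For every $\delta>0$ there is an integer $L\geq2$ with the following property. Let $0<2-p\leq1/L$ and $|a-4|\leq1/L$. Let $f$ satisfy \eqref{hf}, and let $u$ be a semistable solution in $B_{4R}\subset\R^{10}$. Then
\begin{equation}\label{k1}
\int_{B_R}w^p(1-\kappa)\,dx\leq\delta\int_{B_{4R}}w^pdx+LR^{2a}G_L(R).
\end{equation}
\end{lem}
\begin{pf}
For $\mu>0$, the function $\mu u(R\,\cdot)$ is a semistable solution in $B_4$ for another nonlinearity satisfying \eqref{hf}. This change multiplies each of the three terms in \eqref{k1} by $\mu^pR^{p-10}$. So we may assume that $R=1$ and $\int_{B_4}w^pdx=1$.

Suppose that the lemma fails for some $\delta>0$. Then for each $L=j\geq2$ there is a normalized counterexample, with exponents $p_j\to2$ and $a_j\to4$, such that
\begin{equation}\label{k2}
\int_{B_1}w^{p}(1-\kappa)\,dx>\delta,\qquad G_j(1)\leq\frac1j.
\end{equation}
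We omit the index $j$ from $u,f,p,a$ and from the quantities built from them, and we write $\eta=r^{-a}$.

\smallskip
\emph{Step 1. The limit function.} By Lemma \ref{unif}, the gradients $\nabla u$ are bounded in $W^{1,1}(B_2)$. Along a subsequence they converge, in $L^1(B_2)$ and a.e., to a field $v=\nabla\bar u\in BV(B_2)$. Put $\bar z=x\cdot v$ and $\bar\eta=r^{-4}$. Since $w^p$ is bounded in $L^{10/9}(B_2)$, Vitali's theorem gives the following limits in $L^1(B_2)$:
\begin{equation}\label{k3}
\begin{gathered}
V\to v,\qquad w^p\to|v|^2,\qquad u_kV\to v_kv,\qquad wV\to|v|v,\\
zu_kA\to\bar zv_kI,\qquad zwA\to\bar z|v|I,\qquad w^p(1-\kappa)\to|v|^2-\frac{\bar z^2}{r^2}.
\end{gathered}
\end{equation}
In particular $\bar u\in W^{1,2}(B_2)$, and $-\Delta\bar u\geq0$ because $f\geq0$. The derivatives of $u_kV$ and $wV$ are bounded by $Cw^{p-1}|D^2u|$. So, by \eqref{u1}, the fields $v_kv$ and $|v|v$ belong to $BV(B_2)$.

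If $Y\in C_c^\infty(B_2;\R^{10})$ is divergence free and $F'=f$, then $\int f(u)u_kY_k\,dx=\int Y\cdot\nabla F(u)\,dx=0$. By \eqref{i5} this means $\int u_kV\cdot\nabla Y_k\,dx=0$. Hence $\bar u$ satisfies \eqref{euler}.

Now fix $\chi\in C_c^\infty(B_1\setminus\{0\})$, and let $\xi$ be $u_k\chi$ or $w\chi$. By \eqref{i4}, $Q(\xi)\leq C_\chi$ with $C_\chi$ independent of $j$. For large $j$, all multiples of $\xi$ are admissible in \eqref{gain}. Thus $2tQ(z\eta,\xi)\leq\frac1j+C_\chi t^2$ for all $t\in\R$, and so
\begin{equation}\label{k4}
Q(z\eta,u_k\chi)\to0,\qquad Q(z\eta,w\chi)\to0\qquad\text{as }j\to\infty.
\end{equation}
We shall deduce that $\Box\bar u=0$ in $B_1\setminus\{0\}$. With $M(x):=r^2I-4x\otimes x$, definition \eqref{box} reads
\begin{equation}\label{k5}
\Box\bar u=M_{ik}D_iv_k-12\,x\cdot v,
\end{equation}
so $\Box\bar u$ is a measure.

\smallskip
\emph{Step 2. The measure $\Box\bar u$ vanishes on $\{v^*\neq0\}$.} We apply \eqref{i1} with $\xi=u_k\chi$. Using \eqref{AV}, \eqref{i5} and the identity $u_l\partial_kV-u_k\partial_lV=\partial_k(u_lV)-\partial_l(u_kV)$, we find that $Q(z\eta,u_k\chi)$ is the action on $\chi$ of the distribution
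$$\eta\big[\partial_k(w^p)-p\dv(u_kV)\big]-\dv(zu_kA\nabla\eta)+x_l\nabla\eta\cdot\big[\partial_k(u_lV)-\partial_l(u_kV)\big]-(p-1)u_kV\cdot\nabla\eta.$$
By \eqref{k3} and \eqref{k4} it follows that, in $B_1\setminus\{0\}$,
$$\bar\eta\big[D_k|v|^2-2\dv(v_kv)\big]-\dv(\bar zv_k\nabla\bar\eta)+x_l\nabla\bar\eta\cdot\big[D_k(v_lv)-D_l(v_kv)\big]-v_k\,v\cdot\nabla\bar\eta=0.$$
We expand by the product rule in Proposition \ref{bv}(ii) and use $D_iv_k=D_kv_i$. The terms containing $\bar z^*D v_k$ cancel, and we are left with
$$0=v_k^*\big(-2\bar\eta\Delta\bar u-2\nabla\bar\eta\cdot D\bar z-\bar z\Delta\bar\eta\big)=-2r^{-6}v_k^*\,\Box\bar u.$$
Here we used $\nabla\bar\eta=-4r^{-6}x$ and $\Delta\bar\eta=-16r^{-6}$. Since $k$ is arbitrary, the claim follows.

\smallskip
\emph{Step 3. The measure $\Box\bar u$ vanishes on $\{v^*=0\}$.} By Proposition \ref{bv}(i) and \eqref{k5}, only the jump part needs to be considered. Its density on $J_v$ is $M(v^+-v^-)\cdot e$. We apply \eqref{i1} with $\xi=w\chi$. The second identity in \eqref{i5} and the relation $z\nabla w-w\nabla z=-w^2\nabla(x\cdot\nu)$ give
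$$Q(z\eta,w\chi)=\int w\big((p-1)\eta V+zA\nabla\eta\big)\cdot\nabla\chi\,dx+\int E\chi\,dx,$$
where
$$E=(p-1)wV\cdot\nabla\eta-\eta w^p\dv\nu-w^2A\nabla\eta\cdot\nabla(x\cdot\nu).$$
On a compact subset of $B_1\setminus\{0\}$ we have $|E|\leq Cw^{p/2}\cdot w^{p/2}(1+|\nabla\nu|)$. By \eqref{u1} and H\"older's inequality, $E$ is bounded there in $L^{20/19}$, uniformly in $j$. Hence \eqref{k3} and \eqref{k4} show that the field
$$|v|(\bar\eta v+\bar z\nabla\bar\eta)=r^{-6}|v|Mv$$
has divergence in $L^{20/19}_{loc}(B_1\setminus\{0\})$. In particular this divergence has no jump part. By Proposition \ref{bv}(ii),
$$M\big(|v^+|v^+-|v^-|v^-\big)\cdot e=0\qquad\mathcal H^9\text{-a.e. on }J_v\cap(B_1\setminus\{0\}).$$
At a jump point with $v^*=0$ we have $|v^+|=|v^-|>0$. Therefore $M(v^+-v^-)\cdot e=0$ at almost every such point, as required.

\smallskip
Steps 2 and 3 give $\Box\bar u=0$ in $B_1\setminus\{0\}$. By Step 1 and Lemma \ref{rig}, $\bar u$ is radial in $B_1$. The last limit in \eqref{k3} then gives $\int_{B_1}w^p(1-\kappa)\,dx\to0$, which contradicts \eqref{k2}. \qed
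\end{pf}

\section{Proof of the main results}
\noindent{\bf Proof of Theorem \ref{t1}}\\
Put $\varepsilon=2-p$ and $2a=10-p+p\beta\varepsilon$. Then $a\to4$ as $p\to2$, and $4<a<5$ for $p\geq\frac{19}{10}$. With $n=10$, the function \eqref{H} satisfies
$$\frac{H(\kappa)}{\varepsilon}=-p\beta-\frac a2(5+p\beta)\kappa+a^2\kappa^2\ \longrightarrow\ -2\beta-(10+4\beta)\kappa+16\kappa^2\qquad\text{as }p\to2,$$
uniformly on $[0,1]$. The limit is convex, and at $\kappa=1$ it has value $6(1-\beta)$ and slope $22-4\beta$. So, for $p$ close enough to $2$,
\begin{equation}\label{m1}
H(\kappa)\geq\varepsilon\big[5(1-\beta)-22(1-\kappa)\big]\qquad\text{for }0\leq\kappa\leq1.
\end{equation}
Let $\delta=(1-\beta)/(22\cdot2^{31})$, and let $L$ be given by Lemma \ref{key}. Choose $p_\beta\geq\frac{19}{10}$ so that, for $p_\beta<p<2$, we have \eqref{m1}, $|a-4|\leq1/L$ and
\begin{equation}\label{m2}
22\cdot2^{10}L^2\varepsilon\leq1.
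\end{equation}
With $R_k=2^{-k}$, define
$$D=\int_{B_1}w^pdx,\qquad I=\int_{B_{1/2}}w^pr^{-2a}dx,\qquad J=\int_{B_{1/2}}w^p(1-\kappa)r^{-2a}dx,\qquad\Sigma=\sum_{k\geq3}G_L(R_k).$$
We may assume $D<\infty$. Also $J\leq I<\infty$, since $u\in C^1$ and $2a<10$. In this proof $C$ denotes absolute constants.

Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. For $0<\rho<\frac12$ put $\eta_\rho=\zeta\max\{r,\rho\}^{-a}$. With $\eta=\eta_\rho$, the bracket in \eqref{i2} is positive in $B_\rho$, equals $r^{-2a}H(\kappa)$ in $B_{1/2}\setminus B_\rho$, and has modulus at most $C$ in $B_1\setminus B_{1/2}$. Hence, by \eqref{m1},
\begin{equation}\label{m3}
\limsup_{\rho\to0}Q(z\eta_\rho)\leq CD-5(1-\beta)\varepsilon I+22\varepsilon J.
\end{equation}
Now take finitely many indices $k\geq3$ in one residue class modulo $L$. The annuli $\{2^{-L}R_k<r<R_k\}$ are then disjoint. For each of these indices take $\xi_k\in\mathcal X(\{2^{-L}R_k<r<R_k\})$. For small $\rho$ we have $\eta_\rho=r^{-a}$ on all these annuli, and semistability gives
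$$0\leq Q\Big(z\eta_\rho-\sum_k\xi_k\Big)=Q(z\eta_\rho)-\sum_k\big(2Q(zr^{-a},\xi_k)-Q(\xi_k)\big).$$
We let $\rho\to0$, take the supremum over the $\xi_k$ and over the finite sets of indices, and average over the $L$ residue classes. By \eqref{m3},
\begin{equation}\label{m4}
\frac{\Sigma}{L}+5(1-\beta)\varepsilon I\leq CD+22\varepsilon J.
\end{equation}
In particular $\Sigma<\infty$.

Next we estimate $J$. Since $2a<10$, we have $r^{-2a}\leq2^{10}R_k^{-2a}$ on $B_{R_k}\setminus B_{R_{k+1}}$. Lemma \ref{key} therefore gives
$$J\leq CD+2^{10}\sum_{k\geq3}R_k^{-2a}\int_{B_{R_k}}w^p(1-\kappa)\,dx\leq CD+2^{10}\delta\sum_{k\geq3}R_k^{-2a}\int_{B_{4R_k}}w^pdx+2^{10}L\Sigma.$$
All the balls $B_{4R_k}$ lie in $B_{1/2}$. For fixed $r$, the sum of $R_k^{-2a}$ over the indices with $4R_k>r$ is at most $2(r/4)^{-2a}\leq2^{21}r^{-2a}$. Hence
\begin{equation}\label{m5}
J\leq CD+2^{31}\delta I+2^{10}L\Sigma.
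\end{equation}
By \eqref{m5}, \eqref{m2} and the choice of $\delta$,
$$22\varepsilon J\leq CD+(1-\beta)\varepsilon I+\frac\Sigma L.$$
Inserting this in \eqref{m4} gives $4(1-\beta)\varepsilon I\leq CD$, which is \eqref{main}.
\qed\\

\noindent{\bf Proof of Theorem \ref{t2}}\\
If $n<10$, we regard $u$ as a function of ten variables. It remains semistable, as one sees by applying \eqref{stab} on almost every $n$-dimensional slice and using $(p-2)(\nu\cdot\nabla\xi)^2$ unchanged, since $\nu$ is tangent to the slices. So we may assume $n=10$. Constants now depend on $p$ and $\beta$.

Let $\overline B_R(y)\subset B_1$. Theorem \ref{t1}, rescaled to the balls $B_{R/4}(y')$ with $y'\in B_{R/4}(y)$, gives
$$\int_{B_\rho(y')}w^pdx\leq C\Big(\frac\rho R\Big)^{10-p+p\alpha}\int_{B_{R/2}(y)}w^pdx\qquad\text{for }\rho\leq\frac R8.$$
Test the equation with $(\sup_{B_R(y)}u-u)\zeta^p$, where $\zeta\geq0$ is a standard cut-off function between $B_{R/2}(y)$ and $B_R(y)$. Since $f\geq0$, we get
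$$\int_{B_{R/2}(y)}w^pdx\leq CR^{10-p}\sup_{B_R(y)}|u|^p.$$
Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} now yields
\begin{equation}\label{m6}
[u]_{C^\alpha(B_{R/8}(y))}\leq CR^{-\alpha}\sup_{B_R(y)}|u|.
\end{equation}
We may assume $u\not\equiv0$ in $B_{3/4}$. Let $y$ maximize $(\frac34-|x|)^{10}|u(x)|$ over $\overline B_{3/4}$, and put $R=\frac12(\frac34-|y|)$. Then $\sup_{B_R(y)}|u|\leq2^{10}|u(y)|$. By \eqref{m6} there is $c=c(p,\beta)>0$ such that $|u|\geq\frac12|u(y)|$ on $B_{cR}(y)$. Hence $R^{10}|u(y)|\leq C\|u\|_{L^1(B_1)}$, and so
$$\sup_{B_{5/8}}|u|\leq C\|u\|_{L^1(B_1)}.$$
Applying \eqref{m6} with $R=\frac18$ at the points of $\overline B_{1/2}$, we obtain \eqref{hol}.
\qed\\

\noindent{\bf Proof of Proposition \ref{p1}}\\
Note that $0<\alpha_p<1$. Let $p'=\frac{p}{p-1}$, and for $\rho>0$ put $u=-(\rho+r^{p'})^{\alpha_p/p'}$. Then
$$w=\alpha_p(\rho+r^{p'})^{\frac{\alpha_p}{p'}-1}r^{\frac1{p-1}},\qquad\frac{rw_r}{w}=\frac1{p-1}-(p'-\alpha_p)\frac{r^{p'}}{\rho+r^{p'}}\geq\alpha_p-1.$$
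Thus
$$-\Delta_pu=\frac{w^{p-1}}{r}\Big(9+(p-1)\frac{rw_r}{w}\Big)$$
is a positive smooth function of $r^{p'}$, and hence of $u$. So $u$ solves \eqref{eq} in $B_1$ for some $f$ satisfying \eqref{hf}.

Put $m=w^pr^9$ and $\gamma=8+p(\alpha_p-1)=6/\sqrt{p-1}$. Then $(m/r)_r\geq\gamma m/r^2$. Let $\chi$ be Lipschitz with compact support in $B_1\setminus\{0\}$. On each ray, integration by parts gives $\gamma\int m\chi^2r^{-2}dr\leq-2\int m\chi\chi_rr^{-1}dr$, and therefore $\frac{\gamma^2}{4}\int m\chi^2r^{-2}dr\leq\int m\chi_r^2\,dr$. Since $(p-1)\gamma^2/4=9$, identity \eqref{i3} gives
$$Q(w\chi)\geq\int w^p\Big((p-1)\chi_r^2-\frac{9\chi^2}{r^2}\Big)dx\geq0.$$
By density, \eqref{stab} holds for all admissible $\xi$ vanishing near the origin. The general case follows by truncating $\xi$ and cutting it off on a small ball $B_t$, because $t^{-2}\int_{B_t}w^{p-2}dx\to0$ as $t\to0$. So $u$ is semistable. As $\rho\to0$, these solutions converge uniformly to $-r^{\alpha_p}$, which is not in $C^\alpha(\overline B_{1/2})$ for any $\alpha>\alpha_p$.
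\qed\\

\noindent{\bf Proof of Corollaries \ref{c1} and \ref{c2}}\\
For Corollary \ref{c1}, extend $f$ to a function satisfying \eqref{hf}. We use the following consequence of the moving planes method \cite[Proposition 3.1]{CaS}. In a smooth bounded strictly convex domain there are $d>0$ and $C$, independent of $u$ and of the nonlinearity, such that $u\leq C\|u\|_{L^1(\Omega)}$ on $\{\operatorname{dist}(x,\partial\Omega)<d\}$. This holds for every positive bounded solution of the Dirichlet problem with a positive locally Lipschitz nonlinearity. Combining it with Theorem \ref{t2} in the interior, we get
$$N_\lambda:=\|u_\lambda\|_{L^\infty(\Omega)}\leq C_1\|u_\lambda\|_{L^1(\Omega)},$$
with $C_1$ independent of $\lambda$. Take a compact set $K\subset\Omega$ with $|\Omega\setminus K|\leq\frac1{4C_1}$, and put $c=\frac{1}{4C_1|\Omega|}$. The last inequality implies
$$|K\cap\{u_\lambda>cN_\lambda\}|\geq\frac1{2C_1}.$$
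Let $0\leq\zeta\in C_c^\infty(\Omega)$ be equal to $1$ on $K$. Testing \eqref{gel} with $\zeta^pu_\lambda^{1-p}$ and using Young's inequality, we obtain
$$\frac{\lambda f(cN_\lambda)}{2C_1N_\lambda^{p-1}}\leq\lambda\int_\Omega\frac{f(u_\lambda)}{u_\lambda^{p-1}}\zeta^pdx\leq\int_\Omega|\nabla\zeta|^pdx.$$
By \eqref{hg}, $N_\lambda$ stays bounded as $\lambda\uparrow\lambda^*$. Hence $u^*\in L^\infty(\Omega)$.

For Corollary \ref{c2} we follow the idea of \cite{DF}. After adding variables and subtracting a constant, we may assume that $n=10$ and $\inf u=0$. The function $u$ is a nonnegative supersolution of the $p$-Laplace equation, and $1<\frac{10(p-1)}{10-p}$. So the weak Harnack inequality \cite{Tr} gives $R^{-10}\int_{B_R}u\,dx\leq C\inf_{B_R}u$ for all $R>0$. By Theorem \ref{t2} rescaled to $B_R$,
$$\sup_{B_{R/2}}u\leq C\inf_{B_R}u\to0\qquad\text{as }R\to\infty.$$
Thus $u\equiv0$.
\qed

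\end{document}
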